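\documentclass[aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\na}{\nabla}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Self-Gravitating Superconducting Hair on Extremal Charged Black String}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Witten's fermionic model of a superconducting string is coupled to gravity with a negative cosmological
constant. We prove that the complete Einstein, Maxwell, Abelian Higgs and Dirac equations have stationary
solutions in which an extremal charged black string is surrounded by a normalizable fermion field carrying a
persistent current. They branch off the bald string if the fermion charge $q$ exceeds a critical value $q_c$,
and no such branch exists for $q<q_c$. In units of the anti-de Sitter radius, $\sqrt3\,m<q_c<\sqrt3\,m+8$ for
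every fermion mass $m>0$. The fermions generate their own vortex fields, which are expelled from the horizon.
The horizon has any prescribed finite differentiability if the charge and the boson masses exceed explicit
bounds.
\end{abstract}

\maketitle

\section{Introduction}
A negative cosmological constant allows four-dimensional black objects with cylindrical horizons
\cite{lem}. After it was found that a Nielsen-Olesen vortex can thread a black hole \cite{ach95}, the same
question was studied numerically for charged black strings \cite{deh02}. Fermions which obtain their mass from
the Higgs field of a vortex have zero modes \cite{jac81} and make it superconducting \cite{wit85}. They were
considered near Euclidean black holes in Ref.\cite{gre92}.
\par
Nakonieczny and Rogatko \cite{nak12} placed Witten's fermions on a fixed charged black string with a fixed
vortex. From asymptotic expansions and numerical integration they obtained evidence for superconducting hair.
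The fermions did not act back on any other field, so it remained open whether the theory has a solution with
such hair.
\par
There are well-known obstacles. Normalizable time-periodic Dirac fields do not exist outside
Reissner-Nordstr\"om black holes \cite{fin00} or nonextremal Kerr-Newman-anti-de Sitter (AdS) black holes
\cite{bel10}, and there is a no-hair theorem for the static spherically symmetric Einstein-Dirac-Maxwell system
\cite{fin99}. Some extremal horizons behave differently. Test fields have bound states on the extreme Kerr
metric \cite{sch04}, and on the extremal planar AdS black hole they have zero modes which represent holographic
Fermi surfaces \cite{liu11,fau11}. Faulkner, Liu, McGreevy and Vegh \cite{fau11} charted these modes by
numerical and WKB methods. The exponent $\nu$ used below, the role of the value $\nu=1/2$ and of the line
$q=\sqrt3\,m$, and the expression of the Fermi velocity through the current are due to them.
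\par
The closest attempt to include the backreaction of a single such mode is that of \v{C}ubrovi\'c, Zaanen and
Schalm \cite{cub11}. They solved averaged equations for spinor bilinears numerically, with a dynamical
electrostatic potential and a fixed metric. Gravitating Fermi seas have been constructed numerically, as fluids
\cite{har11} and in the Hartree approximation \cite{all13}. The possibility of charged AdS black holes with
Dirac hair was raised again, and left undecided, in Ref.\cite{dia19}.
\par
In this paper we prove that superconducting hair exists in the model of Ref.\cite{nak12} with every field
dynamical, for all values of the Higgs sector couplings. We also show that there is a sharp threshold for its
appearance. The solutions have small but finite amplitude, and no averaging or large-charge limit is involved.
The idea of continuing a linear bound state to a hairy solution comes from the work on scalar hair
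\cite{her14,cho17}. In the present problem the condition needed for the continuation turns out to be that the
mode carries a nonzero current.
\par
The paper is arranged as follows. Sec.II describes the bosonic fields, and Sec.III adds the fermions and reduces
the field equations to a radial system. Sec.IV treats the asymptotics of test spinors. In Sec.V we prove that
normalizable modes carry a current and find the critical charge. The self-gravitating solutions are constructed
in Sec.VI, which ends with the full statement of the result. Sec.VII contains the conclusions.

\section{Charged Black String and Abelian Higgs Fields}
We set the AdS radius equal to one and take the action
\be
S=\int\sqrt{-g}\,d^4x\Big[R+6-F_{\mu\nu}F^{\mu\nu}-(d_\mu\Phi)^\dagger d^\mu\Phi-\frac14B_{\mu\nu}B^{\mu\nu}
-\frac{\lambda}{4}\big(\Phi^\dagger\Phi-\eta^2\big)^2+L_F\Big],
\label{action}
\ee
where $F_{\mu\nu}=2\na_{[\mu}A_{\nu]}$, $B_{\mu\nu}=2\na_{[\mu}B_{\nu]}$ and $d_\mu=\na_\mu+ie_RB_\mu$. The
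fermionic part $L_F$ is given in the next section. The usual vortex variables are
\be
\Phi=\eta Xe^{iN\phi},\qquad P_\mu=e_RB_\mu+N\na_\mu\phi,\qquad G_{\mu\nu}=2\na_{[\mu}P_{\nu]},
\label{vortex}
\ee
and the boson masses are given by $m_H^2=\lambda\eta^2>0$ and $m_B^2=2e_R^2\eta^2>0$.
\par
The extremal charged black string \cite{lem} has $X=1$ and $P_\mu=0$. After a rescaling which moves its horizon
from $r=r_h$ to $r=1$, it reads
\be
g=-f\,dt^2+\frac{dr^2}{f}+r^2(dx^2+dz^2),\qquad A_t=-\sqrt3\Big(1-\frac1r\Big),
\label{bs}
\ee
where $x=r_h\phi$ and
\be
f=r^2-\frac4r+\frac3{r^2}=\frac{\rho^2\Delta}{r^2},\qquad \rho=r-1,\qquad \Delta=r^2+2r+3 .
\ee
We shall mostly use the proper distance $s$, defined by $ds=dr/\sqrt f$, and denote $d/ds$ by a prime. It ranges
over the whole real line. Up to constant factors, $\rho\sim e^{\sqrt6 s}$ as $s\to-\infty$ and $r\sim e^{s}$ as
$s\to+\infty$.
\par
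Unlike Ref.\cite{nak12}, we do not begin with a background vortex. The reason is an argument of Bekenstein's
type \cite{bek72}. Without fermions the angular component of $P_\mu$ obeys
\be
\frac{d}{dr}\Big(f\frac{dP_x}{dr}\Big)=m_B^2X^2P_x ,
\ee
so $f\,d(P_x^2)/dr$ is nondecreasing. If it is negative somewhere, then $P_x^2$ diverges at the horizon, because
$\int dr/f$ does. Otherwise $P_x^2$ is nondecreasing. Hence a bounded solution which vanishes at infinity is
zero, and the same holds for a nonextremal string. The boundary values imposed numerically in
Refs.\cite{deh02,nak12}, with $P_x$ finite and nonzero on the horizon and zero at infinity, are thus not attained
by an exact solution. The vortex fields need a source, and the fermions will provide it.

\section{Fermions and the Equations of Motion}
Witten's model contains left-handed spinors $\psi$ and $\chi$ with electric charges $q,\,-q$ and Higgs charges
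$q_r,\,-q_r-1$. We combine them into a Dirac field $\Psi=(\psi_R,\psi_L)$, with $\psi_L=\psi$ and
$\psi_R\propto\sigma_2\chi^*$, and absorb the phase of $\Phi$ by a gauge transformation. Let the Pauli matrices
$\sigma_j$ act on spin and a second set $\tau_j$ on chirality. In an orthonormal frame labelled by $0,1,2,n$,
where $n$ is the radial direction, we put
\be
\alpha^0=1,\qquad \alpha^1=\tau_3\sigma_1,\qquad \alpha^2=\tau_3\sigma_3,\qquad \alpha^n=\tau_3\sigma_2 .
\ee
The fermionic Lagrangian is then
\be
L_F={\rm Re}\,\big(i\Psi^\dagger\alpha^\mu D_\mu\Psi\big)-mX\,\Psi^\dagger\tau_1\Psi,\qquad
D_\mu=\na_\mu+iqA_\mu+i\hat cP_\mu,\qquad \hat c=q_r+\frac{1+\tau_3}{2},
\ee
where $m>0$ is the Yukawa coupling times $\eta$. We take $q>0$, so that the string (\ref{bs}) repels the
fermions. As in Ref.\cite{fin99}, $\Psi$ is a commuting wave function.
\par
With $J^\mu=\Psi^\dagger\alpha^\mu\Psi$ and $\tilde J^\mu=\Psi^\dagger\alpha^\mu\hat c\,\Psi$, the field
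equations are
\begin{gather}
\na_\mu F^{\mu\nu}=\frac q4J^\nu,\qquad \na_\mu G^{\mu\nu}=m_B^2X^2P^\nu+e_R^2\tilde J^\nu,\qquad
i\alpha^\mu D_\mu\Psi=mX\tau_1\Psi, \label{mat1}\\
\na^\mu\na_\mu X=XP_\mu P^\mu+\frac{m_H^2}{2}X(X^2-1)+\frac{m}{2\eta^2}\Psi^\dagger\tau_1\Psi, \label{mat2}\\
R_{\mu\nu}+3g_{\mu\nu}=2F_{\mu\beta}F_\nu{}^\beta-\frac12g_{\mu\nu}F^2+S_{\mu\nu}, \label{ein}
\end{gather}
where
\begin{align}
S_{\mu\nu}={}&\frac1{2e_R^2}\Big(G_{\mu\beta}G_\nu{}^\beta-\frac14g_{\mu\nu}G^2\Big)
+\eta^2\big(\na_\mu X\na_\nu X+X^2P_\mu P_\nu\big)+\frac{\lambda\eta^4}{8}(X^2-1)^2g_{\mu\nu}\nonumber\\
&-\frac12{\rm Re}\,\big(i\Psi^\dagger\alpha_{(\mu}D_{\nu)}\Psi\big)+\frac m4X\,\Psi^\dagger\tau_1\Psi\,g_{\mu\nu}.
\end{align}
Where $X\ne0$, the equation for the phase of $\Phi$ follows from these by gauge invariance.
\par
We call $\Psi$ normalizable if the conserved fermion number per unit length, $\int\sqrt{-g}\,J^t\,dr\,dx$, is
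finite. On a static string this integral contains a factor $f^{-1/2}$ which is absent from the norm used in
Ref.\cite{nak12}. At a nonextremal horizon, where $\Psi^\dagger\Psi\sim f^{-1/2}$, it diverges logarithmically
(cf. \cite{fin00,bel10}). For this reason we work with the extremal string. At infinity we impose the standard
source-free condition $\Psi=O(r^{-3/2})$.
\par
We look for solutions independent of $x^i=(t,x,z)$, with
\be
g=ds^2+h_{ab}\,\omega^a\omega^b,\qquad A=A_a\omega^a,\qquad P=P_a\omega^a,\qquad \omega^a=\omega^a_i(s)\,dx^i .
\label{ansatz}
\ee
Here $a,b=0,1,2$, and $h_{ab}={\rm diag}(-1,1,1)$ is used to move these indices. The frame is parallel
transported along $\partial_s$, which means that
\be
(\omega^a)'=K^a{}_b\,\omega^b,\qquad K_{ab}=K_{ba},\qquad K\equiv K^a{}_a .
\label{frame}
\ee
Then $R_{ab}=-K_{ab}'-KK_{ab}$. The totally antisymmetric part of the spin connection is proportional to
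$h_{ab}\,\omega^a\wedge d\omega^b=0$, so the connection enters the Dirac equation only through
$\partial_s\to\partial_s+K/2$. That equation has real coefficients, and we choose $\Psi(s)\in\mathbb R^4$.
Writing $E_a=F_{na}$ and $G_a=G_{na}$, we obtain
\begin{align}
K_{ab}'&=-KK_{ab}+3h_{ab}-2E_aE_b+h_{ab}E_cE^c-S_{ab}, \label{r1}\\
A_a'&=-K_a{}^bA_b+E_a,\qquad E_a'=-KE_a+K_a{}^bE_b+\frac q4J_a, \label{r2}\\
X''&=-KX'+XP_aP^a+\frac{m_H^2}{2}X(X^2-1)+\frac{m}{2\eta^2}\Psi^T\tau_1\Psi, \label{r3}\\
P_a'&=-K_a{}^bP_b+G_a,\qquad G_a'=-KG_a+K_a{}^bG_b+m_B^2X^2P_a+e_R^2\tilde J_a, \label{r4}\\
\Psi'&=-\frac12K\Psi-\Omega H\Psi, \label{r5}
\end{align}
where
\be
\Omega=i\tau_3\sigma_2,\qquad H=\alpha^a(qA_a+\hat cP_a)+mX\tau_1 .
\ee
The matrix $H$ is real and symmetric, while $\Omega$ is real and antisymmetric with $\Omega^2=-1$. The tangential
derivatives $D_a\Psi$ contain only connection terms. Therefore (\ref{r1})-(\ref{r5}) is a closed autonomous
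system with polynomial right-hand sides. The frame is recovered afterwards from (\ref{frame}).
\par
It remains to check the constraints. The radial components of the two vector equations reduce to
$J^n=\tilde J^n=0$. They hold because $\Psi$ is real and the matrices $\alpha^n$ and $\alpha^n\hat c$ are
antisymmetric. All the matter equations are thus satisfied, and the stress tensor is conserved. Let $Z_{\mu\nu}$
be the difference of the two sides of (\ref{ein}). By the Bianchi identity,
$\bar Z_{\mu\nu}=Z_{\mu\nu}-\frac12g_{\mu\nu}Z^\beta{}_\beta$ is divergence free. Equation (\ref{r1}) states
that $Z_{ab}=0$, so $\bar Z_{nn}=Z_{nn}/2$ and $\bar Z_{ab}=-h_{ab}Z_{nn}/2$. Contracting the divergence with
$\partial_s$ and with the Killing vectors $\partial_i$ gives
\be
\big[(\det\omega)^2Z_{nn}\big]'=0,\qquad \big[\det\omega\;Z_{na}\,\omega^a_i\big]'=0 .
\label{constr}
\ee
Suppose that, as $s\to-\infty$, the unknowns of the radial system and $\omega^a_i$ stay bounded and
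$\det\omega\to0$. Then both brackets vanish, and all the field equations hold.

\section{Asymptotic Behaviour of Spinor Fields}
In this section and the next, $\Psi$ is a test field on (\ref{bs}). Its momentum $k$ along the string is
represented by the constant potential $A_z=k/q$. With $\ell_a=(\sqrt f,r,r)$, the nonzero background quantities
are
\be
K^a{}_b=\frac{\ell_a'}{\ell_a}\,\delta^a_b,\qquad E_0=-\frac{\sqrt3}{r^2},\qquad qA_0=-w,\qquad
qA_2=\frac kr,\qquad X=1,
\label{back}
\ee
where $w=q\sqrt{3/\Delta}$. The function $w$ decreases from $w_h=q/\sqrt2$ to zero. The function $W=rw$
increases from $w_h$ to $\sqrt3\,q$.
\par
For $u=f^{1/4}r\,\Psi$, Eq.(\ref{r5}) becomes
\be
u'=\Big(m\,\tau_2\sigma_2+w\,\Omega+\frac kr\,\sigma_1\Big)u .
\ee
The matrix $\tau_1\sigma_1$ commutes with all three terms. On its eigenspace with eigenvalue $\varsigma=\pm1$ we
choose real unit vectors $v_\pm$ such that $\tau_2\sigma_2v_\pm=\pm v_\pm$ and $\Omega v_-=v_+$. There
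$\sigma_1v_\pm=-\varsigma v_\mp$. For $u=av_++bv_-$ and $\kappa=\varsigma k$ one finds
\be
a'=ma+\Big(w-\frac\kappa r\Big)b,\qquad b'=-mb-\Big(w+\frac\kappa r\Big)a .
\label{ab}
\ee
In the Pr\"ufer variables $a=-\varrho\sin\vt$, $b=\varrho\cos\vt$ this reads
\be
r\vt'=Y(r,\vt)\equiv-W+mr\sin2\vt+\kappa\cos2\vt,\qquad r(\ln\varrho^2)'=-\partial_\vt Y .
\label{pru}
\ee
The bilinears we shall need are
\be
u^T\alpha^2u=\varsigma\varrho^2\cos2\vt,\qquad u^T\alpha^1u=0,\qquad
u^T\tau_1u=\varsigma\,u^T\sigma_1u=\varrho^2\sin2\vt .
\label{bil}
\ee
\par
The coefficients of (\ref{ab}) converge exponentially as $s\to\pm\infty$, so its solutions are asymptotic to
those of the limiting systems \cite{cod}. At infinity they behave as $r^{\pm m}$. The boundary condition selects
the decaying solution, whose angle $\vt_R$ we fix by $\vt_R(+\infty)=0$. At the horizon they behave as
$\rho^{\pm\nu}$, where
\be
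6\nu^2=m^2+\kappa^2-w_h^2 .
\label{nu}
\ee
If $\nu^2\le0$, no solution decays there. If $\nu>0$, exactly one does, up to a factor. Define $M(s)>0$ and
$\zeta(s)\in(0,\pi)$ by $M\sin\zeta=m$ and $M\cos\zeta=\kappa/r$, and mark horizon values by the subscript $h$.
The angle $\vt_L$ of the solution decaying at the horizon is fixed by
\be
\vt_L(-\infty)=\vt_h\equiv\frac12\Big(\zeta_h+\arccos\frac{w_h}{M_h}\Big).
\label{thh}
\ee
\par
A nonzero solution of (\ref{ab}) which decays at both ends will be called a {\it mode}. Its norm is proportional
to $\int\varrho^2dr/f$, so it is normalizable exactly when $\nu>1/2$. A mode exists if and only if
\be
\Theta(q,\kappa)=\vt_R(0)-\vt_L(0)
\ee
is an integer multiple of $\pi$. Solutions of (\ref{pru}) do not cross, so $\vt_R-\vt_L$ has the sign of
$\Theta$ for all $s$.
\par
In the region $\nu>0$ the decaying solutions depend smoothly on the parameters. For any parameter $\beta$,
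Eq.(\ref{pru}) gives $(\varrho^2\partial_\beta\vt)'=\varrho^2\,\partial_\beta Y/r$, with $Y$ differentiated at
fixed $\vt$. Hence
\be
\partial_\beta\Theta=-\int\varrho^2\,\partial_\beta Y\,\frac{ds}r .
\label{var}
\ee
Here $\varrho$ belongs to the left solution for $s<0$ and to the right one for $s>0$, with $\varrho(0)=1$.
Integrals over $s$ extend over the real line. In particular, $\partial_q\Theta>0$.

\section{Fermion Modes of the Extremal Black String}
\subsection{The current}
Equations (\ref{ab}) imply
\be
(\varrho^2\cos2\vt)'=-2\varrho^2(m-w\sin2\vt),\qquad
(\varrho^2\sin2\vt)'=\frac{2\varrho^2}{r}(\kappa-W\cos2\vt).
\label{ids}
\ee
For a mode both right-hand sides integrate to zero. This requires
\be
q>\sqrt2\,m,\qquad |\kappa|<\sqrt3\,q,\qquad \kappa I_0=\int W\varrho^2\cos2\vt\,\frac{ds}r ,
\label{nec}
\ee
where we define
\be
I_0=\int\varrho^2\,\frac{ds}r,\qquad I_1=\int\varrho^2\cos2\vt\,\frac{ds}r .
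\ee
By (\ref{bil}), the total current along the string is proportional to $\varsigma I_1$.
\par
To find its sign we divide the second identity in (\ref{ids}) by $2W$ and integrate by parts. A similar step was
used by Klaus and Shaw for the Zakharov-Shabat problem \cite{kla03}. The outcome is
\be
I_1=\int\frac{\varrho^2}{W}\Big(\kappa-\frac{rW'}{2W}\sin2\vt\Big)\frac{ds}r,\qquad
0<\frac{rW'}{2W}=\frac{r^2+2r-3}{2r\sqrt\Delta}<1 ,
\ee
where the last bound follows from $\sqrt\Delta>r+1$. If $\nu>1/2$, then (\ref{nu}) and $w_h>m$ give
$\kappa^2>3/2$. Thus $\kappa I_1>0$, and {\it every normalizable mode carries a nonzero current in the direction
of its momentum}.

\subsection{The principal mode}
For $q=\kappa=0$ we have $\vt_L\equiv\pi/2$ and $\vt_R\equiv0$. Since there are no modes for $q\le\sqrt2\,m$,
continuity gives $-\pi<\Theta<0$ in that range. From $\partial_q\Theta>0$ it follows that $\Theta>-\pi$ whenever
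$\nu>0$.
\par
Next we compare the two signs of $\kappa$. Let $\kappa>0$, so that $\zeta'>0$. The angle
$\tilde\vt=\vt-\zeta/2$ obeys
\be
\tilde\vt'=-w-\frac\beta2\,\zeta'+M\cos2\tilde\vt
\ee
with $\beta=1$. The limits of the left and right solutions are $\frac12\arccos(w_h/M_h)$ and $-\pi/4$. Reversing
$\kappa$ replaces $\zeta$ by $\pi-\zeta$, which gives the same equation and the same limits with $\beta=-1$.
Formula (\ref{var}), applied to this family, shows that the mismatch increases strictly with $\beta$. Therefore
\be
-\pi<\Theta(q,-\kappa)<\Theta(q,\kappa)\qquad\hbox{for }\kappa>0 .
\label{order}
\ee
A mode with $\kappa>0$ and $\Theta=0$ will be called {\it principal}. A mode will be called {\it simple} if there
is no mode with the opposite value of $\kappa$. By (\ref{order}), a principal mode is simple.
\par
We now show that a principal mode satisfies
\be
0<\vt(s)<\frac\pi4\qquad\hbox{for all }s .
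\label{range}
\ee
For $\kappa>0$ and $w_h>m$ we have $\arccos(w_h/M_h)<\arccos(m/M_h)=\pi/2-\zeta_h$, so $0<\vt_h<\pi/4$. On the
line $\vt=\pi/4$ the slope is $m-w$, which changes sign once, from negative to positive. The solution cannot
reach this line while the slope is negative. If it reached the line later, it would stay on or above it and
could not tend to zero. This proves the upper bound.
\par
On the line $\vt=0$ the slope is $(\kappa-W)/r$, so the line cannot be reached from above while $W<\kappa$.
Suppose that some solution has $\vt\le0$ at a point where $W\ge\kappa>0$. Beyond that point it stays
nonpositive, and it decreases strictly whenever $-\pi/4<\vt\le0$. It therefore cannot tend to zero. Hence
\be
\vt_R>0\qquad\hbox{wherever }W\ge\kappa>0 ,
\label{pos}
\ee
whether or not a mode exists. This completes the proof of (\ref{range}).

\subsection{The critical charge}
For $q\ge\sqrt2\,m$ and $\nu>0$, let $d(q,\nu)$ be the value of $\Theta$ at
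$\kappa=(6\nu^2+q^2/2-m^2)^{1/2}$. At a zero of $d$, Eq.(\ref{range}) gives $I_1>0$, and (\ref{nec}) gives
$\kappa I_0>w_hI_1$. From (\ref{var}) we then obtain
\be
\partial_\nu d=-\frac{6\nu}{\kappa}I_1<0,\qquad
q\,\partial_qd=\int W\varrho^2\,\frac{ds}r-\frac{w_h^2}{\kappa}I_1>w_hI_0-\frac{w_h^2}{\kappa}I_1>0 .
\label{mono}
\ee
So $d$ has at most one zero for each $\nu$, and it is negative at $q=\sqrt2\,m$. We locate the zero with two
barriers. One has
\be
\frac{dW}{dr}=\frac{\sqrt3\,q\,(r+3)}{\Delta^{3/2}},\qquad
\frac{d^2W}{dr^2}=-\frac{2\sqrt3\,q\,(r^2+5r+3)}{\Delta^{5/2}} .
\ee
At $r=1$ these equal $2w_h/3$ and $-w_h/2$, and the second derivative decreases in modulus with $r$. Thus
\be
\frac23\rho-\frac14\rho^2\le\frac{W-w_h}{w_h}\le\frac23\rho .
\label{W}
\ee
\par
First let $\sqrt2\,m<q\le\sqrt3\,m$, and define a constant $\vt_-\in(0,\pi/4)$ by $\sin2\vt_-=m/w_h$. Since
$\kappa^2>w_h^2-m^2$,
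\be
Y(r,\vt_-)>w_h-W+\frac{m^2}{w_h}\rho\ge\Big(\frac{m^2}{w_h}-\frac{2w_h}3\Big)\rho\ge0 .
\ee
At $r=1$ this says that $\cos(2\vt_--\zeta_h)>w_h/M_h$, which implies $\vt_-<\vt_h$. Hence $\vt_L>\vt_-$
everywhere, and $d\ne0$.
\par
Next let $q\ge\sqrt3\,m+9/2+7\nu$. Put $\vt_+=\vt_h-\delta$ with $\sin\delta=\rho/\sqrt8$, on the interval where
$\vt_+\ge0$. There $\delta<\pi/4$ and $\rho<2$. From (\ref{nu}) and (\ref{thh}),
\begin{gather}
Y(1,\vt_+)=-2w_h\sin^2\delta+\sqrt6\,\nu\sin2\delta\le-\frac{w_h}4\rho^2+\sqrt3\,\nu\rho,\\
m\sin2\vt_+\le m\sin2\vt_h=\frac{m\,(mw_h+\sqrt6\,\nu\kappa)}{m^2+\kappa^2}\le\frac{m^2}{w_h}+\frac{\sqrt6}2\nu .
\end{gather}
We insert these bounds and (\ref{W}) into $Y(r,\vt)=Y(1,\vt)-(W-w_h)+m\rho\sin2\vt$. Using
$\sqrt3+\sqrt6/2<3$ and $q-3m^2/q\ge q-\sqrt3\,m$, we find
\be
Y(r,\vt_+)\le-\rho\Big[\frac{\sqrt2}3\Big(q-\frac{3m^2}q\Big)-3\nu\Big]<-\frac{3\rho}{\sqrt2}
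\le-\frac{\rho\sqrt\Delta}{\sqrt{8-\rho^2}}=r\vt_+' .
\ee
It follows that $(\vt_L-\vt_+)'<c(s)\,(\vt_L-\vt_+)$, where $c(s)\to-2\sqrt6\,\nu$ as $s\to-\infty$. If
$\vt_L-\vt_+$ were positive somewhere, it would be positive for all smaller $s$ and would grow towards the
horizon, where in fact it tends to zero. So $\vt_L\le\vt_+$, and $\vt_L$ has a first zero. At that point
$W\ge\kappa$, so $\vt_R>0$ by (\ref{pos}). Hence $d>0$.
\par
We conclude that for each $\nu>0$ the function $d$ has exactly one zero $q=Q(\nu)$, and that
\be
\sqrt3\,m<Q(\nu)<\sqrt3\,m+\frac92+7\nu .
\label{Q}
\ee
By (\ref{mono}) the function $Q$ is smooth and strictly increasing. It is unbounded, because $\kappa<\sqrt3\,q$.
If $q<Q(\nu)$, then (\ref{nec}) and (\ref{order}) exclude modes with exponent $\nu$ for both signs of $\kappa$.
Define $q_c=Q(1/2)$. {\it Normalizable modes exist if and only if $q>q_c$, where}
\be
\sqrt3\,m<q_c<\sqrt3\,m+8 .
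\label{qc}
\ee
{\it For each such $q$ there is exactly one principal mode, and its exponent $\nu=Q^{-1}(q)>1/2$ increases with
$q$ without bound.}

\section{Self-Gravitating Solution}
\subsection{Construction}
Let $C_{p,\gamma}$ be the Banach space of continuous functions which are $O(e^{\sqrt6ps})$ as $s\to-\infty$ and
$O(e^{-\gamma s})$ as $s\to+\infty$, with the weighted supremum norm. These rates are $\rho^p$ and $r^{-\gamma}$.
From now on $r$, $\rho$ and $f$ denote the fixed functions of $s$ introduced in Sec.II. Let $C^1_{p,\gamma}$
consist of the functions which lie in $C_{p,\gamma}$ together with their derivative.
\par
We use Palmer's Fredholm lemma (Ref.\cite{pal84}, Lemma 4.2), which after conjugation with the weight takes the
following form. Let ${\cal M}(s)$ be a continuous $j\times j$ matrix with limits ${\cal M}_\pm$ at $\pm\infty$.
Suppose that no eigenvalue of ${\cal M}_-$ has real part $\sqrt6p$ and none of ${\cal M}_+$ has real part
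$-\gamma$. Then $d/ds-{\cal M}$ is a Fredholm operator from $C^1_{p,\gamma}$ to $C_{p,\gamma}$, of index
$j_-+j_+-j$. Here $j_-$ counts the eigenvalues of ${\cal M}_-$ with real part above $\sqrt6p$, and $j_+$ those of
${\cal M}_+$ with real part below $-\gamma$. The range consists of the functions orthogonal to all solutions of
$v'=-{\cal M}^Tv$ whose product with the weight is bounded. In particular, the operator is onto if $j_+=j$.
\par
Let $q>q_c$, and let $\xi_0=f^{-1/4}r^{-1}u$ be a simple normalizable mode with momentum $k_0$ and exponent
$\nu$. The principal mode is always available. Define $p_H,\,p_B>0$ and $p_*$ by
\be
6p_H(p_H+1)=m_H^2,\qquad 6p_B(p_B+1)=m_B^2,\qquad p_*=\min\Big(\nu-\frac12,\,p_H,\,p_B\Big),
\label{pstar}
\ee
and fix $0<p<p_*$. Increasing $p$ slightly if necessary, we may assume that $p\ne1$ and that $\sqrt6p$ is not
the real part of an eigenvalue of (\ref{r1})-(\ref{r2}) linearized at the horizon.
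\par
Put $\Psi=\sqrt\ep\,\xi$. The fermionic sources in (\ref{r1})-(\ref{r4}) acquire a factor $\ep$, and (\ref{r5})
keeps its form. We write the unknowns as the background (\ref{back}) with a variable $k$, together with $\xi_0$,
plus a correction $y$. We split $y$ into four groups:
\begin{align}
y_1&=(\delta K_{ab},\delta A_a,\delta E_a)\in C^1_{p,1/2}, & y_2&=(X-1,X')\in C^1_{p,1/2},\nonumber\\
y_3&=(P_a,G_a)\in C^1_{p,3/2}, & y_4&=\xi-\xi_0\in C^1_{p,3/2}.
\end{align}
Note that $\xi_0\in C^1_{p,3/2}$. Let ${\cal F}(y,k,\ep)$ be the difference of the two sides of
(\ref{r1})-(\ref{r5}), written in first order form. The background solves the bosonic equations for every $k$,
so each term of ${\cal F}$ contains a factor from $y$ or $\xi_0$. In (\ref{r4}) and (\ref{r5}) each term contains
$P_a$, $G_a$ or $\xi$. All other factors are bounded. Thus ${\cal F}$ is a continuous polynomial map into the
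product of the corresponding spaces $C_{p,\gamma}$, and ${\cal F}(0,k_0,0)=0$.
\par
The Higgs and massive vector perturbations enter (\ref{r1}) only quadratically. The derivative of ${\cal F}$
with respect to $(y,k)$ at $(0,k_0,0)$ is therefore triangular:
\be
(y,\delta k)\mapsto\Big(L_1y_1,\;L_2y_2,\;L_3y_3,\;L_4y_4+T(y_1,y_2,y_3)-\frac{\delta k}r\,\sigma_1\xi_0\Big),
\label{lin}
\ee
where $T$ is a bounded operator. We examine the four blocks in turn.
\par
(1) At $s=+\infty$ the Einstein-Maxwell block reduces to
\be
\delta K_{ab}'=-3\,\delta K_{ab}-h_{ab}\,\delta K^c{}_c,\qquad \delta A_a'=-\delta A_a+\delta E_a,\qquad
\delta E_a'=-2\,\delta E_a .
\ee
Its eigenvalues $-6,-3,-2,-1$ all lie below $-1/2$. Hence $L_1$ is onto.
\par
(2) The Higgs block is $\delta X''+K\delta X'=m_H^2\delta X$. Its eigenvalues $\mu$ solve
$\mu(\mu+\sqrt6)=m_H^2$ at the horizon and $\mu(\mu+3)=m_H^2$ at infinity. Since $p<p_H$, we have $j_-=j_+=1$,
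and the index is zero. An element of the kernel tends to zero at both ends and has no positive maximum or
negative minimum, so it vanishes. Hence $L_2$ is invertible.
\par
(3) The massive vector block is diagonal in $a$. Its eigenvalues solve $\mu(\mu+\sqrt6)=m_B^2$ at the horizon and
$(\mu+1)(\mu+2)=m_B^2$ at infinity. Since $p<p_B$, the index is again zero. For an element of the kernel, each
function $\Pi=\ell_aP_a$ (no sum) satisfies
\be
\Pi''+\Big(K-\frac{2\ell_a'}{\ell_a}\Big)\Pi'=m_B^2\Pi
\ee
and tends to zero at both ends. It vanishes by the same maximum principle, so $L_3$ is invertible.
\par
(4) The Dirac block has eigenvalues $\sqrt6(-1/2\pm\nu)$ at the horizon and $-3/2\pm m$ at infinity, each of them
double. Its index is zero. As the mode is simple, the kernel is spanned by $\xi_0$, so the range has codimension
one. Using $H^T=H$, $\Omega^T=-\Omega$ and $\Omega^2=-1$, one checks that $v=\sqrt f\,r^2\,\Omega\xi_0$ solves
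the adjoint equation. Its product with the weight is bounded. Since $\Omega\sigma_1=\alpha^2$,
\be
\int v^T\sigma_1\xi_0\,\frac{ds}r=-\int u^T\alpha^2u\,\frac{ds}r=-\varsigma I_1 .
\ee
This is nonzero by Sec.V~A. The variation of $k$ thus supplies the direction missing from the range of $L_4$.
\par
It follows that (\ref{lin}) is onto and has a finite-dimensional kernel. We apply the implicit function theorem
on a closed complement of this kernel. It gives $y(\ep)$ and $k(\ep)$, analytic near $\ep=0$, with $y(0)=0$,
$k(0)=k_0$ and ${\cal F}=0$. For small $\ep>0$ these are smooth solutions of (\ref{r1})-(\ref{r5}) on the whole
line, with $X>0$ and $\Psi\ne0$.

\subsection{The metric and its behaviour at infinity}
Let $\omega_{(0)}=(\sqrt f\,dt,\,r\,dx,\,r\,dz)$ and put $\omega=(1+V)\,\omega_{(0)}$. Equation (\ref{frame})
becomes
\be
(V^a{}_b)'-\Big(\ln\frac{\ell_a}{\ell_b}\Big)'V^a{}_b=\delta K^a{}_c\,(\delta^c_b+V^c{}_b).
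\label{V}
\ee
The ratio $\ell_a/\ell_b$ tends to one at infinity and behaves as $\rho^j$ at the horizon, with $j=0$ or $\pm1$.
We invert the left-hand side by variation of constants, integrating from $s=-\infty$ if $p>j$ and from $s=0$ if
$p<j$. This gives a bounded map from $C_{p,1/2}$ to $C_{p,0}$. Since $\delta K=O(\ep)$, a Neumann series yields a
solution $V=O(\ep)$ in $C_{p,0}$. The frame is therefore nondegenerate, and $\partial_t$ is timelike for all $s$.
As $s\to-\infty$, the $\omega^a_i$ are bounded and $\det\omega\to0$. By (\ref{constr}), all the field equations
(\ref{mat1})-(\ref{ein}) hold.
\par
The decay at infinity is faster than the weights require. Suppose that
\be
y'=\big({\cal M}_++O(r^{-1/2})\big)y+O(r^{-\gamma_2}),\qquad y=O(r^{-\gamma}),
\ee
where ${\cal M}_+$ is diagonalizable with real eigenvalues, none of them in $(-\gamma_1,-\gamma]$, and
$\gamma<\gamma_1<\gamma_2$. Finitely many applications of the variation of constants formula then give
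$y=O(r^{-\gamma_1})$. With the eigenvalues listed above we obtain, in this order,
\be
\Psi=O(r^{-3/2-m}),\quad P_a,\,G_a,\,E_a=O(r^{-2}),\quad A_a=O(r^{-1}),\quad X-1=O(r^{-3}),\quad
K_{ab}-h_{ab}=O(r^{-3}).
\label{fall}
\ee
Equation (\ref{V}) now gives $V'=O(r^{-3})$. Hence $r^{-2}h_{ab}\,\omega^a\omega^b$ equals a constant Lorentzian
metric up to $O(r^{-3})$. This is the usual AdS fall-off, with finite mass and charge per unit length.
\par
We orthonormalize $(\partial_t,\partial_x,\partial_z)$ in the limiting metric, starting from $\partial_t$. This
defines linear coordinates $(\bar t,\bar x,\bar z)$, which differ from $(t,x,z)$ by a matrix of order $\ep$. We
identify $\bar x$ with period $2\pi r_h$ and put $\phi=\bar x/r_h$. The conformal boundary is then the same
static cylinder as for the bald string. The fields $\Phi$ and $B_\mu$ are recovered from (\ref{vortex}) for any
integer $N$. The two chiralities acquire the phases $e^{i\hat cN\phi}$, which have the same monodromy. Any
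mismatch with the spin structure is removed by $\Psi\to e^{i\beta\phi}\Psi$, $A\to A-(\beta/q)\,d\phi$ with a
constant $\beta$.

\subsection{The horizon}
By construction $y$, $\xi$ and $V$ are $O(\rho^p)$. Differentiating the equations shows that the same is true of
all their $s$-derivatives. In particular, all polynomial curvature invariants are bounded and tend to their
values on the bald horizon. Since $\partial_r=f^{-1/2}\partial_s$, the $j$th $r$-derivatives are $O(\rho^{p-j})$.
\par
Introduce the ingoing coordinate $t_+=t+\int dr/f$ and the null frame
\be
f^{-1/2}(\omega^0+ds),\qquad f^{1/2}(\omega^0-ds),\qquad \omega^1,\qquad \omega^2 .
\ee
For the bald string it equals $(dt_+,\;f\,dt_+-2\,dr,\;r\,dx,\;r\,dz)$ and is regular at $r=1$. The components
of $\omega_{(0)}$ in these coordinates are $O(\rho^{-1})$. The corrections to the null frame are therefore
$O(\rho^{p-2})$, and those to $A$ and $P$ are $O(\rho^{p-1})$.
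\par
The boost to the null frame multiplies the spinor components by $f^{\pm1/4}$. The gauge transformation which
makes the background potential regular multiplies them by a phase $\exp(\pm i\int w\,ds)$, all of whose
$s$-derivatives are bounded. In the regular frame and gauge the spinor is thus $O(\rho^{p-1/2})$. In all these
estimates each $r$-derivative costs one power of $\rho$.
\par
Let $n\ge2$ be an integer and $p>n+2$. Then all deviations from the bald string vanish at $r=1$ together with
their first $n$ derivatives. Continuing them by zero to $r<1$ gives a $C^n$ solution of the field equations, in
which $r=1$ is a degenerate Killing horizon generated by $\partial_{\bar t}$. Such a $p$ can be chosen whenever
$p_*>n+2$. By (\ref{Q}) and (\ref{pstar}), for the principal mode it suffices that
\be
q\ge\sqrt3\,m+7n+22,\qquad \min(m_H^2,\,m_B^2)>6(n+2)(n+3).
\label{reg}
\ee
Limited differentiability is common for deformed extremal AdS horizons, and so are divergent tidal forces when
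the exponents are small \cite{hor23}. We make no claim about an extension when $p_*\le4$.

\subsection{The current and the vortex fields}
The fermion number per unit length and the electric current through a cross-section of the exterior are
\begin{align}
{\cal N}&=\int\sqrt{-g}\,J^{\bar t}\,ds\,d\bar x=2\pi r_h\,\ep\Big[\int\frac{\varrho^2}{\sqrt f}\,ds+O(\ep)\Big],\\
{\cal I}&=q\int\sqrt{-g}\,J^{\bar z}\,ds\,d\bar x=2\pi r_h\,q\,\ep\,\big[\varsigma I_1+O(\ep)\big].
\end{align}
Both integrands are bounded by a constant times $r^2\Psi^T\Psi$, which is integrable for $\Psi\in C_{p,3/2}$.
This also justifies the error terms. For small $\ep>0$ we have $0<{\cal N}<\infty$ and ${\cal I}\ne0$. The
current is stationary, it flows with $F_{\bar t\bar z}=0$ in the frame in which the horizon is at rest, and no
charge falls into the black string, since $J^n=0$. Its direction is set by the choice of $\varsigma$.
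\par
Write $X=1+\ep\dot X+O(\ep^2)$ and $P_{\bar x}=\ep\dot\Pi+O(\ep^2)$. Equations (\ref{r3}), (\ref{r4}) and
(\ref{bil}) give
\begin{align}
\dot X''+K\dot X'-m_H^2\dot X&=\frac{m}{2\eta^2}\,\frac{\varrho^2\sin2\vt}{r^2\sqrt f},\\
\dot\Pi''+\Big(K-\frac{2r'}r\Big)\dot\Pi'-m_B^2\dot\Pi&=\frac{\varsigma e_R^2}{2}\,\frac{\varrho^2\sin2\vt}{r\sqrt f}.
\end{align}
The source of the second equation is the angular component of the axial current, that is, the spin density. For
the principal mode $\sin2\vt>0$ by (\ref{range}). Then neither $\dot X$ nor $\varsigma\dot\Pi$ can have a
nonnegative maximum. Both tend to zero at the two ends, so
\be
\dot X<0,\qquad \varsigma\dot\Pi<0\qquad\hbox{for all }s .
\label{signs}
\ee
At this order the fermions deplete the Higgs condensate and sustain a magnetic field of $B_\mu$ along the string.
The exact solutions have $X\to1$ and $P_a,\,G_a\to0$ at the horizon. The vortex fields are therefore expelled
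from the extremal string, as was suspected in Ref.\cite{nak12}. Their net magnetic flux through the exterior is
zero, and $N$ does not affect the local fields.

\subsection{Subcritical charges}
Let $q<q_c$ and let $k$ be arbitrary. Choose $0<\nu_1<1/2$ such that $q<Q(\nu_1)$ and $\nu_1$ differs from the
exponent (\ref{nu}). Put $p=\nu_1-1/2<0$. The Dirac block $L_4$ on the background (\ref{back}) is Fredholm on
$C^1_{p,3/2}$. An element of its kernel would give a mode with $\nu>\nu_1$, and Sec.V~C excludes this. Thus $L_4$
is injective with closed range, and so it is bounded below. It remains injective after any sufficiently small
bounded change of its coefficients.
\par
Consider now a solution of (\ref{r1})-(\ref{r5}) whose bosonic variables are sufficiently close to (\ref{back}),
uniformly in $s$. If $\Psi$ is bounded at the horizon and is $O(r^{-3/2})$ at infinity, then it lies in
$C^1_{p,3/2}$, and hence $\Psi=0$. Collecting the results, we have proved the following.
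\par\medskip
\noindent{\bf Theorem.} {\it Let $m,\lambda,\eta,e_R,r_h>0$, let $q_r$ be real and let $N$ be an integer. There is
a critical charge $q_c$, which depends only on $m$ and obeys (\ref{qc}), with the following properties.
\par
(i) If $q>q_c$, the extremal charged black string has a simple normalizable mode, namely the principal one. Every
simple normalizable mode continues to a family, $0<\ep<\ep_0$, of stationary cylindrically symmetric solutions of
all the field equations of (\ref{action}). They are smooth in the exterior, approach the bald horizon geometry as
$s\to-\infty$, and are asymptotically AdS with the fall-off (\ref{fall}). They have a finite nonzero fermion
number per unit length and a nonzero current. On the principal branch the vortex fields satisfy (\ref{signs}).
\par
(ii) If in addition $p_*>n+2$ for an integer $n\ge2$, the solutions can be chosen to extend as $C^n$ solutions
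across a degenerate Killing horizon. For the principal branch this holds under (\ref{reg}).
\par
(iii) If $0<q<q_c$, then for each $k$ the bald solution (\ref{back}) has a uniform neighbourhood in which the
radial system has no solution with a nonzero spinor that is bounded at the horizon and source-free at infinity.}

\section{Conclusions}
The superconducting hair proposed in Ref.\cite{nak12} exists on the extremal charged black string as an exact
solution of the coupled theory. It differs in two respects from the picture obtained there with test fields.
First, the vortex is produced by the fermions, since a regular one cannot be supported without a source. Second,
a large electric charge favours the hair. The current persists for every $q>q_c$, and the principal mode vanishes
faster at the horizon as $q$ grows. The threshold does not depend on the Higgs charge, the winding number or the
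boson masses.
\par
If we set $X=1$ and $P_\mu=0$ in the action and omit blocks (2) and (3), the same proof applies to
Einstein-Maxwell-Dirac theory with a negative cosmological constant, with $p_*=\nu-1/2$. The horizon may then be
planar, cylindrical or toroidal. This gives zero-temperature solutions with a single fermion wave function, as
sought in Ref.\cite{cub11}, including the gravitational backreaction. If $\bar z$ is given the period
$1/{\cal N}$, the wave function describes exactly one fermion, in agreement with the Pauli principle.
\par
The spinor has been treated classically, so vacuum polarization and pair creation are not included. We have not
determined the stability of the solutions, their continuation to large amplitude, or the nonlinear behaviour at
$q=q_c$.

\end{document}
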